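\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Persistent subgroups]{The groups that are persistently contained in residually finite groups and in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finitely generated groups $H$ that embed in every finite index subgroup of some finitely generated group $G$, first for residually finite $G$ and then for linear $G$. In the first case every residually finite $H$ occurs, as conjectured by Bengi and Wise, and $G$ can be chosen with no new torsion and with $\cd G\leq\max\{2,\cd H\}$. In the second case $H$ occurs exactly when it has a faithful representation that deforms to a unipotent one.
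\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}[Persistent containment \cite{BW}]
We say that $H$ is \emph{persistently contained} in $G$ when $H$ embeds in each finite index subgroup of $G$.
\end{defn}

Persistent subgroups obstruct virtual properties. If a property passes to subgroups and $H$ lacks it, then no finite index subgroup of $G$ has it.

The motivating property is the \emph{unique product property} (UPP): whenever $A$ and $B$ are nonempty finite subsets, some element of $AB$ has only one expression $ab$ with $a\in A$ and $b\in B$. The motivating group is \emph{Promislow's group} $P$. It is torsion-free, has a normal subgroup $\Z^3$ of index~$4$, and has abelianization $(\Z/4)^2$. It does not have UPP \cite{Promislow}, and its group algebras over $\F_p$ and $\mathbb C$ have nontrivial units \cite{Gardam,Murray,GardamC}.

Bengi and Wise conjectured that each finitely generated (f.g.) residually finite group is persistently contained in another such group \cite[Conj.~1.3]{BW}. Our first result proves this with control of torsion and of cohomological dimension.

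\begin{thm}\label{thm:rf}
Let $H_1,H_2,\dots$ be f.g.\ residually finite groups. There is a $4$-generated residually finite group $D$, containing each $H_m$, such that:
\begin{enumerate}
\item each finite index subgroup of $D$ contains all but finitely many of the $H_m$;
\item each finite subgroup of $D$ is conjugate into some $H_m$;
\item $\cd D\leq \max\{2,\ \sup_m \cd H_m\}$.
\end{enumerate}
\end{thm}

The conjecture is the case of a constant sequence. Taking $H_m=P$ gives:

\begin{cor}\label{cor:P}
Some f.g.\ torsion-free residually finite group of cohomological dimension~$3$ persistently contains $P$.
\end{cor}

The dimension is optimal since $\Z^3\subset P$. Without the dimension, this is the main theorem stated in \cite{BW}. However, the group constructed there is not residually finite; see Remark~\ref{rem:gap}.

Our main result is the corresponding classification for linear groups. Let $p$ be zero or a prime, and put
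$$A_d=\Z[x_1,\dots,x_d]\ \text{ if } p=0, \qquad A_d=\F_p[x_1,\dots,x_d]\ \text{ if } p>0 .$$
A group is \emph{linear in characteristic $p$} if it embeds in $\GL_n(k)$ for a field $k$ of characteristic~$p$. A representation is \emph{unipotent} if its image consists of unipotent matrices.

\begin{thm}\label{thm:linear}
The following are equivalent for a f.g.\ group $H$.
\begin{enumerate}
\item $H$ is persistently contained in a f.g.\ group that is linear in characteristic~$p$.
\item For some $n$ and some algebraically closed field $k$ of characteristic~$p$, there is an irreducible component of $\Hom(H,\GL_n(k))$ containing both a faithful representation and a unipotent representation.
\item For some $m\geq3$ and $d\geq1$, the group $H$ embeds in the kernel of the map $\SL_m(A_d[s])\to \SL_m(A_d)$ given by $s\mapsto 0$.
\item For some $m\geq 3$ and $d\geq 1$, the group $H$ is persistently contained in $\SL_m(A_d)$.
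\end{enumerate}
\end{thm}

Characteristic zero and positive characteristic behave very differently.

\begin{cor}\label{cor:linear}
Let $H$ be f.g.
\begin{enumerate}
\item[(a)] If $p=0$ and these conditions hold, then $H$ is residually torsion-free nilpotent. In particular $H$ has UPP.
\item[(b)] If $p>0$, then the conditions hold if and only if $H$ has a faithful representation over a f.g.\ domain of characteristic~$p$ whose image modulo some maximal ideal is a $p$-group. Thus every f.g.\ group that is linear in characteristic~$p$ has a finite index subgroup satisfying them.
\item[(c)] The conditions hold for $H=P$ if and only if $p=2$.
\end{enumerate}
\end{cor}

It is asked in \cite[Prob.~1.4]{BW} whether f.g.\ linear groups virtually have UPP, echoing a question about diffuseness in \cite{KR}. We do not decide this in characteristic zero. What we prove is that no persistent subgroup can witness a negative answer there, and neither can subsets of bounded size (Corollary~\ref{cor:bounded}).

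The closest earlier work is the following. Wilson embedded each countable residually finite group in a $2$-generated one \cite{Wilson}. Following a remark in \cite{KR}, Ng showed by a diagonal argument that $\bigoplus_{\mathbb N}H$ persistently contains $H$ when $H$ is f.g., and he gave f.g.\ torsion-free residually finite groups that are not virtually diffuse \cite{Ng}. The results of Wilson and Ng together already yield the bare conjecture. The resulting group contains $H^n$ for all $n$, so it has infinite dimension when $H\neq 1$. Our proof of Theorem~\ref{thm:rf} encodes generators as in \cite{HNN}. It then chooses relators one stage at a time, to respect finite quotients of virtually special approximations, as in \cite[\S5.1]{CIOS}. The substitution $s\mapsto fs$ in Lemma~\ref{lem:dilate} is borrowed from the local-global arguments of Quillen and Suslin \cite{Suslin}. That a deformation of the trivial representation forces residual nilpotence is a classical idea, used for instance in \cite{Marin}. We know of no earlier version of Theorem~\ref{thm:linear}.

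We do not know whether Corollary~\ref{cor:linear}(a) has a converse:

\begin{prob}
Let $H$ be f.g., linear in characteristic zero, and residually torsion-free nilpotent. Is $H$ persistently contained in a f.g.\ linear group?
\end{prob}

\section{Twisted doubles}

Let $F$ be free on $a,b$, and let $g\mapsto\underline g$ be an isomorphism from $F$ to a copy $\underline F$. A finite or infinite sequence $\vec n=(n_1,n_2,\dots)$ of positive integers is \emph{lacunary} if $n_{j+1}>2n_j$ for all $j$. Put
$$v_j=a^{n_j}b^{n_j},\qquad C=\langle v_1,v_2,\dots\rangle\subset F .$$

\begin{lem}\label{lem:malnormal}
Let $\vec n$ be lacunary. Then the $v_j$ form a basis of $C$. If $\vec n$ is finite, then $C$ is malnormal in $F$.
\end{lem}

\begin{proof}
We may assume $\vec n=(n_1,\dots,n_r)$. Set $n_0=0$. Take two paths, each with vertices numbered $0,1,\dots,n_r$. Label the edges of the first by $a$ and direct them upwards. Label the edges of the second by $b$ and direct them downwards. For $0\leq j\leq r$, identify the two vertices numbered $n_j$.

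The resulting graph immerses in the bouquet of circles, so its fundamental group at $0$ injects in $F$ \cite{Stallings}. The graph is a chain of $r$ circles, and these give the basis $v_1,\ v_2v_1^{-1},\dots,v_rv_{r-1}^{-1}$. This proves the first claim.

For malnormality, we must show that a nontrivial cyclically reduced word $w$ labels a closed path at no more than one vertex. This condition is unaffected by cyclically permuting $w$. Suppose $w$ labels a closed path. Both letters occur in $w$, since neither of the two original paths contains a cycle. So we may assume that $w$ starts with $a^eb^{\pm1}$, where $e\neq0$, and ends with $b^{\pm1}$.

A path can switch letters only at the vertices $n_j$. Hence our path starts at some $n_i$, and $n_j-n_i=e$ for some $j$. If $i<j$ then $n_{j-1}<n_j-n_i\leq n_j$, so this difference determines $j$, and then $i$. Thus $e$ determines the initial vertex.
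\end{proof}

Let $K$ be a group with an element $k_j$ for each term $n_j$ of a lacunary sequence. Define $\phi:C\to K*F$ by $\phi(v_j)=k_jv_j$, and let $\pi:K*F\to F$ be the retraction killing $K$. Then $\pi\phi$ is the inclusion of $C$, so $\phi$ is injective. The associated \emph{twisted double} is
$$D\ =\ (K*F)\underset{\phi(C)=\underline C}{*}\underline F .$$
Let $E=F*\underline F$, which is free of rank~$4$, and put
$$\kappa_j=\underline v_j\,v_j^{-1}=\underline a^{\,n_j}\,\underline b^{\,n_j}\,b^{-n_j}a^{-n_j}\in E .$$

\begin{lem}\label{lem:structure}
The group $K$ embeds in $D$, each finite subgroup of $D$ is conjugate into $K$, and $\cd D\leq\max\{2,\cd K\}$.

If the $k_j$ generate $K$, then $D$ is the quotient of $E$ obtained by imposing the relations of $K$ on the words $\kappa_j$, and $\kappa_j$ maps to $k_j$.
\end{lem}

\begin{proof}
The first three claims follow from the actions of $D$ and $K*F$ on their Bass--Serre trees, since $F$, $\underline F$ and $C$ are free. For the last claim, use the relations $k_jv_j=\underline v_j$ to eliminate the generators $k_j$.
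\end{proof}

\section{Preliminaries on residual finiteness}

Free products of residually finite groups are residually finite \cite{Gruenberg}. We also use the following consequence of Wise's hierarchy theorem.

\begin{thm}\label{thm:wise}
Let $G=A*_CB$, where $A$ and $B$ are f.g.\ virtually free groups, and $C$ is f.g.\ and malnormal in $B$. Then $G$ is residually finite.
\end{thm}

Indeed, $C$ is quasiconvex in $A$ and in $B$. By malnormality, $G$ is hyperbolic and $C$ is quasiconvex in $G$ \cite{BF,KM,Kapovich}. So $G$ is a hyperbolic group with a quasiconvex virtual hierarchy. Such groups are virtually special, and hence residually finite \cite[Thm.~13.3]{Wise}.

\begin{lem}\label{lem:stage}
If $K$ is residually finite and $\vec n$ is finite, then the twisted double $D$ is residually finite.
\end{lem}

\begin{proof}
A finite quotient $K\to\bar K$ induces a map from $D$ to the twisted double $\bar D$ of $\bar K$. By Lemma~\ref{lem:malnormal} and Theorem~\ref{thm:wise}, $\bar D$ is residually finite. So it suffices to show that each nontrivial $x\in D$ survives in some $\bar D$.

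This is clear for $x\in\underline F$. Otherwise $x$ has a normal form whose terms lie alternately in $(K*F)-\phi(C)$ and $\underline F-\underline C$. An element $y\in K*F$ lies in $\phi(C)$ if and only if
$$\pi(y)\in C\quad\text{and}\quad y^{-1}\phi(\pi(y))=1,$$
and the same test applies in $\bar K*F$. Consider the terms $y\in K*F$ of the normal form that satisfy $\pi(y)\in C$. For these, the elements $y^{-1}\phi(\pi(y))$ are nontrivial. Choose $\bar K$ so that they all remain nontrivial in $\bar K*F$. Then the normal form of $x$ maps to a normal form in $\bar D$.
\end{proof}

\section{A family of twisted doubles}

Let $H_1,H_2,\dots$ be as in Theorem~\ref{thm:rf}, and let $K=H_1*H_2*\cdots$. Choose $0=r_0<r_1<r_2<\cdots$ and elements $k_j\in K$ so that $H_m$ is generated by the $k_j$ with $r_{m-1}<j\leq r_m$.

For an infinite lacunary sequence $\vec n$, let $D(\vec n)$ be the twisted double of $K$. Let $D_m$ be the twisted double of $H_1*\cdots*H_m$ formed with $(n_1,\dots,n_{r_m})$. By Lemma~\ref{lem:structure} there are surjections
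$$E\to D_1\to D_2\to\cdots\to D(\vec n).$$
Moreover, $D(\vec n)$ is obtained from $D_m$ by adding relators that are words in the $\kappa_j$ with $j>r_m$. Each $D_m$ is residually finite by Lemma~\ref{lem:stage}.

\begin{prop}\label{prop:choice}
There is a lacunary sequence $\vec n$ such that $j!$ divides $n_j$ for all $j$, and $D(\vec n)$ is residually finite.
\end{prop}

\begin{proof}
List the elements of $E$ as $w_1,w_2,\dots$. We choose the $n_j$ and finite groups $Q_m$ recursively.

At stage $m$, choose the terms $n_j$ with $r_{m-1}<j\leq r_m$ so that the sequence stays lacunary and each such $n_j$ is divisible by $j!\,|Q_1|\cdots|Q_{m-1}|$. This determines $D_m$. Then choose a finite quotient $D_m\to Q_m$ such that, for $i\leq m$, if $w_i$ is nontrivial in $D_m$ then it is nontrivial in $Q_m$.

For $j>r_m$, the word $\kappa_j$ is a product of $n_j$-th powers, so it dies in $Q_m$. Hence $D_m\to Q_m$ factors through $D(\vec n)$. If $w_i$ is nontrivial in $D(\vec n)$, then it is nontrivial in $D_i$, and so in $Q_i$.
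\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rf}]
Let $D=D(\vec n)$ with $\vec n$ as in Proposition~\ref{prop:choice}. Lemma~\ref{lem:structure} shows that $D$ is $4$-generated and contains each $H_m$. It also gives (2) and (3), since a finite subgroup of $K$ is conjugate into a factor, and $\cd K\leq\max\{1,\sup_m\cd H_m\}$.

A subgroup $D'$ of index $q$ contains the $q!$-th power of each element of $D$. So $k_j=\kappa_j\in D'$ for $j\geq q$. Thus $H_m\subset D'$ as soon as $r_{m-1}\geq q$.
\end{proof}

\section{Deformations of representations}

Throughout this section $H$ is f.g. For an algebraically closed field $k$, the set $\Hom(H,\GL_n(k))$ is an affine algebraic set. Its coordinates are the matrix entries of the generators of $H$ and of their inverses.

We first show that representations lying arbitrarily deep in a congruence tower can be deformed to the trivial representation.

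\begin{lem}\label{lem:component}
Let $R$ be a noetherian domain with a maximal ideal $\m$, and let $k$ be an algebraic closure of its fraction field. For $i\geq 1$, let $\rho_i:H\to\GL_n(R)$ be trivial modulo $\m^i$. Then some irreducible component of $\Hom(H,\GL_n(k))$ contains the trivial representation $\mathbf 1$ and infinitely many terms of the sequence $(\rho_i)$.
\end{lem}

\begin{proof}
There are finitely many components, so one of them, $X$, contains $\rho_i$ for all $i$ in an infinite set $I$. Let $f$ be a polynomial over $k$ that vanishes on $X$. Write $f=\sum\lambda_jf_j$, where the $f_j$ have coefficients in $R$ and the $\lambda_j\in k$ are linearly independent over $R$.

The coordinates of $\rho_i$ lie in $R$, so $f_j(\rho_i)=0$ for all $j$ and all $i\in I$. Therefore $f_j(\mathbf 1)\in\m^i$ for all $i\in I$. By Krull's intersection theorem $f_j(\mathbf 1)=0$. Hence $f(\mathbf 1)=0$, and so $\mathbf 1\in X$.
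\end{proof}

A deformation may be parametrized by a variety with few integral points, and then it does not directly supply many representations over a single f.g.\ ring. The next step replaces the parameter space by a line, at the cost of increasing the degree.

\begin{prop}\label{prop:line}
Let $k$ be algebraically closed. Suppose that $\rho_0$ and $\rho_1$ lie in the same irreducible component $X$ of $\Hom(H,\GL_n(k))$, and that $\rho_0$ is unipotent. Then there is a homomorphism $\psi:H\to\GL_r(k[s])$, for some $r$, which is trivial modulo $s$ and satisfies $\ker\psi\subset\ker\rho_1$.
\end{prop}

\begin{proof}
We first pass to a curve. Choose distinct points of $X\times\mathbb A^1$ above $\rho_0$ and $\rho_1$. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6]{Mumford}. Normalizing such a curve gives a smooth irreducible affine curve $Y$ and a homomorphism $\rho:H\to\GL_n(k[Y])$. It specializes to $\rho_0$ at some point $y_0$, and to $\rho_1$ at another point. In particular $\ker\rho\subset\ker\rho_1$.

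We now map the curve to the line, with total ramification at $y_0$. Let $\bar Y$ be the smooth projective model of $Y$. By Riemann--Roch, there is a nonzero rational function $g$ that vanishes on the nonempty finite set $\bar Y-Y$ and has no pole other than $y_0$. It is not constant, so $t=1/g$ defines a finite map $\bar Y\to\mathbb P^1$ whose only zero is $y_0$. The preimage of $\mathbb A^1$ is an affine open subset of $Y$. Its coordinate ring $S$ contains $k[Y]$ and is a finite $k[t]$-module. If $\n\subset S$ is the maximal ideal of $y_0$, then
$$tS=\n^e\quad\text{for some }e\geq1 .$$

Let $H$ act on $M=S^n$ through $\rho$. Note that $M$ is a free $k[t]$-module of finite rank. Let $J$ be the two-sided ideal of the group ring $S[H]$ generated by $\n$ and the elements $h-1$. By Kolchin's theorem, $\rho_0$ is upper unitriangular in some basis of $M/\n M$. So $J^nM\subset\n M$. Since $S$ is central in $S[H]$, setting $q=ne$ we get $J^qM\subset \n^eM=tM$, and hence
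\begin{equation}\label{eq:period}
J^{i+q}M\subset t\,J^iM\qquad\text{for all } i\geq0 .
\end{equation}

Finally we rescale. Embed $k[t]$ in $k[s]$ by $t=s^q$. Then $M$ embeds in $V=M\otimes_{k[t]}k[s,s^{-1}]$. Consider the $H$-invariant $k[s]$-submodule
$$L\ =\ \sum_{i\geq0}\ s^{-i}\,k[s]\cdot J^iM\ \subset\ V .$$
By \eqref{eq:period}, the terms with $i<q$ already span $L$. Each $J^iM$ is f.g.\ over $k[t]$. So $L$ is f.g.\ and torsion-free over $k[s]$, and is therefore free of some finite rank $r$.

Let $\psi$ be the action of $H$ on $L$. Since $M\subset L$, we have $\ker\psi\subset\ker\rho\subset\ker\rho_1$. For $h\in H$,
$$(h-1)\,s^{-i}J^iM\ \subset\ s\cdot s^{-(i+1)}J^{i+1}M\ \subset\ sL .$$
Thus $H$ acts trivially on $L/sL$.
\end{proof}

Let $\Gamma_{m,d}$ denote the kernel of $\SL_m(A_d[s])\to\SL_m(A_d)$.

\begin{lem}\label{lem:descent}
Let $k$ have characteristic $p$, and let $\psi:H\to\GL_r(k[s])$ be trivial modulo $s$. Then $\psi(H)$ embeds in $\Gamma_{m,d}$ for some $m\geq3$ and $d\geq1$.
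\end{lem}

\begin{proof}
As $H$ is f.g., we may assume that $k$ is a f.g.\ field. It is then a finite extension of the fraction field $k'$ of some $A_d$. A basis of $k$ over $k'$ makes $k[s]^r$ a free $k'[s]$-module. This embeds $\psi(H)$ in $\GL_m(k'[s])$, and the image is still trivial modulo $s$.

Let $\delta\in A_d-\{0\}$ be a common denominator for the coefficients occurring in the generators and their inverses. The substitution $s\mapsto\delta s$ is an automorphism of $k'[s]$. It carries these matrices to matrices over $A_d[s]$, because their constant terms are the identity. Their determinants are units of $A_d[s]$, hence constant, hence equal to $1$. Adding an identity block and a variable ensures that $m\geq3$ and $d\geq1$.
\end{proof}

\section{Persistent subgroups of linear groups}

Write $e_{ij}(r)$ for the elementary matrices. They satisfy
\begin{equation}\label{eq:comm}
[e_{il}(r),e_{lj}(r')]=e_{ij}(rr')\qquad\text{for distinct } i,j,l .
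\end{equation}
Suslin proved that the elementary matrices generate $\SL_m(A_d)$ for all $m\geq3$ and all $d$ \cite{Suslin}. By \eqref{eq:comm}, these groups are therefore f.g.

\begin{lem}\label{lem:dilate}
For $m\geq3$ and $d\geq1$, the group $G=\SL_m(A_d[s])$ persistently contains $\Gamma_{m,d}$.
\end{lem}

\begin{proof}
Let $N\subset G$ be a finite index normal subgroup, and put
$$I=\{r\in A_d[s]\ :\ e_{ij}(r)\in N\text{ for all } i\neq j\}.$$
This is a finite index additive subgroup of $A_d[s]$, and it is an ideal by \eqref{eq:comm}. Since $A_d$ is infinite, there is a nonzero $f\in I\cap A_d$.

Let $\sigma$ and $\varepsilon$ be the endomorphisms of the $A_d$-algebra $A_d[s]$ given by $s\mapsto fs$ and $s\mapsto0$. We use the same names for the induced endomorphisms of $G$. Note that $\sigma$ is injective.

For each $r\in A_d[s]$ we have $\sigma(r)-\varepsilon(r)\in fA_d[s]\subset I$. So $\sigma$ and $\varepsilon$ agree modulo $N$ on elementary matrices. By Suslin's theorem they agree modulo $N$ on all of $G$. As $\Gamma_{m,d}=\ker\varepsilon$, we conclude that $\sigma$ embeds $\Gamma_{m,d}$ in $N$.
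\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
$(1)\Rightarrow(2)$. The ambient group $G$ lies in $\GL_n(R)$ for a f.g.\ domain $R$ of characteristic $p$. Let $\m$ be a maximal ideal of $R$. Each ring $R/\m^i$ is finite, so the group $G(\m^i)$ of elements that are trivial modulo $\m^i$ has finite index in $G$. Choose embeddings $\rho_i:H\to G(\m^i)$ and apply Lemma~\ref{lem:component}.

$(2)\Rightarrow(3)$. Combine Proposition~\ref{prop:line} with Lemma~\ref{lem:descent}.

$(3)\Rightarrow(4)$. This is Lemma~\ref{lem:dilate}, as $A_d[s]\cong A_{d+1}$.

$(4)\Rightarrow(1)$. The group $\SL_m(A_d)$ is f.g.\ and linear in characteristic $p$.
\end{proof}

Let $\Gamma^j\subset\Gamma_{m,d}$ consist of the matrices that are trivial modulo $s^j$. Then $\Gamma^1=\Gamma_{m,d}$, $\bigcap_j\Gamma^j=1$ and $[\Gamma^1,\Gamma^j]\subset\Gamma^{j+1}$. The coefficient of $s^j$ embeds $\Gamma^j/\Gamma^{j+1}$ in the additive group of $m\times m$ matrices over $A_d$. So $\Gamma^1/\Gamma^j$ is nilpotent. It is torsion-free if $p=0$, and it has $p$-power exponent if $p>0$.

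\begin{proof}[Proof of Corollary~\ref{cor:linear}]
(a) The filtration above shows that $H$ is residually torsion-free nilpotent. Such groups are orderable, and so have UPP.

(b) Necessity follows from condition~(3), using the maximal ideal $(x_1,\dots,x_d,s)$.

For sufficiency, suppose $H\subset\GL_n(R)$ has $p$-group image modulo $\m$. Let $k$ be an algebraic closure of the fraction field of $R$, and let $R'\subset k$ be the ring generated by $R$ and $\bar\F_p$. Since $R'$ is integral over $R$, it has a maximal ideal $\m'$ above $\m$, and $R'/\m'=\bar\F_p$. The ring $R'\otimes_{\bar\F_p}k$ is a domain, because $\bar\F_p$ is algebraically closed. So it defines an irreducible variety over $k$ that maps to $\Hom(H,\GL_n(k))$. The point $R'\hookrightarrow k$ gives a faithful representation. The point $R'\to R'/\m'\subset k$ gives a representation whose image is a $p$-group, and is therefore unipotent. Thus condition~(2) holds.

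For the last assertion, take the kernel of reduction modulo any maximal ideal.

(c) By the filtration above, a nontrivial f.g.\ subgroup of $\Gamma_{m,d}$ maps onto $\Z$ if $p=0$, and onto $\Z/p$ if $p>0$. The abelianization of $P$ is $(\Z/4)^2$, so only $p=2$ is possible.

Conversely, embed $\Z^3$ in $\GL_1(\F_2[x^{\pm1},y^{\pm1},z^{\pm1}])$ as the monomials, and induce this representation to $P$. The result is faithful. At $x=y=z=1$ it becomes the regular representation of the $2$-group $P/\Z^3$. Now apply~(b).
\end{proof}

The same argument applies to finite configurations that need not generate isomorphic subgroups.

\begin{cor}\label{cor:bounded}
Let $G$ be f.g.\ and linear in characteristic zero, and let $\ell\geq4$. There is a finite index subgroup $G'\subset G$ with the following property. For each $\ell$-tuple in $G'$, there is an $\ell$-tuple in a torsion-free nilpotent group that satisfies exactly the same relations of length at most $\ell$.

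In particular, nonempty subsets $A,B\subset G'$ with $|A|+|B|\leq\ell$ have a unique product.
\end{cor}

\begin{proof}
Let $G\subset\GL_n(R)$ and $\m$ be as in the proof of Theorem~\ref{thm:linear}. Suppose that each $G(\m^i)$ contains a tuple for which the conclusion fails. There are finitely many words of length at most $\ell$ in $\ell$ letters. After passing to a subsequence, all these tuples satisfy the same set $W$ of such words.

Let $H=\langle y_1,\dots,y_\ell\mid W\rangle$. The tuples define homomorphisms $\rho_i:H\to G(\m^i)$. Lemma~\ref{lem:component}, Proposition~\ref{prop:line} and Lemma~\ref{lem:descent} give a homomorphism $H\to\Gamma_{m,d}$ whose kernel lies in some $\ker\rho_i$. So the words of length at most $\ell$ outside $W$ are nontrivial in $\Gamma^1/\Gamma^j$ for large $j$. This group is torsion-free nilpotent, which is a contradiction.

The last statement holds since an equality $ab=a'b'$ is a relation of length~$4$, and torsion-free nilpotent groups have UPP.
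\end{proof}

\section{A few remarks}

\begin{rem}[the earlier construction]\label{rem:gap}
The February 2026 version of \cite{BW} begins with the double $F*_{\widehat H}\underline F$. Here $\widehat H$ has index~$2$ in the group generated by the elements $h_i=a^{-i}b^{n_i}a^i$, and no $h_i$ lies in $\widehat H$. Since $h_i^{-1}h_0\in\widehat H$, we have
$$1\ \neq\ h_0\,\underline h_0^{-1}\ =\ h_i\,\underline h_i^{-1}\qquad\text{for all } i .$$
Persistence is obtained there by requiring each $r!$ to divide some $n_i$. But then every finite index normal subgroup contains $h_i$ and $\underline h_i$ for some $i$, and so contains $h_0\underline h_0^{-1}$. Hence neither this double nor any group containing it is residually finite.

The step that fails is the inclusion $\widehat H\subset\widehat H_k$ in \cite[Thm.~4.2]{BW}. It needs $n_i/n_j$ to be odd whenever $i>j$ and $i\equiv j \pmod k$. Corollary~\ref{cor:P} shows that the main statement of \cite{BW} is nevertheless true.
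\end{rem}

\begin{rem}[universal]
Apply Theorem~\ref{thm:rf} to a list in which each finitely presented residually finite group occurs infinitely often. This gives a single f.g.\ residually finite group that persistently contains all of them. Listing only the torsion-free ones gives a torsion-free group.
\end{rem}

\begin{rem}[Kaplansky]
A nontrivial unit, zero-divisor or idempotent in a group algebra is already present in the group algebra of a f.g.\ subgroup. So by Theorem~\ref{thm:rf}, if one of Kaplansky's three conjectures fails for a torsion-free residually finite group, then it fails for every finite index subgroup of some f.g.\ torsion-free residually finite group. In this class, the virtual form of each conjecture is therefore equivalent to the conjecture itself.
\end{rem}

\begin{rem}[braids]
The Lawrence--Krammer representation of the braid group, over $\Z[q^{\pm1},t^{\pm1}]$, is faithful \cite{Bigelow,Krammer}. In the normalization of \cite{Krammer}, it factors through the symmetric group at $q=t=1$. So each pure braid group is persistently contained in some $\SL_m(\Z[x_1,\dots,x_d])$. By Corollary~\ref{cor:linear}(a), no f.g.\ linear group in characteristic zero persistently contains a finite index subgroup of $\SL_3(\Z)$, since such a subgroup has finite abelianization.
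\end{rem}

\end{document}
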